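# Minimal degrees and finite distributive initial segments of the LR degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there is a minimal LR degree. More generally, every finite distributive lattice is isomorphic to an initial segment of the LR degrees. Consequently, the first-order theory of the LR degrees is undecidable.

## 1. Introduction

Throughout, *random* means Martin-Löf random. Following Nies [15], write $A\le_{LR}B$ if every $B$-random sequence is $A$-random. The least LR degree $\mathbf 0$ consists of the $K$-trivial sets [15]. The LR degrees coincide with the LK degrees, which compare oracles by their power to compress strings [9]. See [2] for a survey.

A basic open question about this structure has been whether it has a minimal nonzero element. Call $B$ *low for $\Omega$* if Chaitin's $\Omega$ is $B$-random. The strongest previous results that I know on this question are the following.

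- A set has countably many LR predecessors if and only if it is low for $\Omega$ (Miller [12]; Barmpalias and Lewis [3]).
- There are minimal pairs of LR degrees (Miller [12]), even below the degree of $\emptyset'$ (Barmpalias, Lewis and Ng [4]).
- Every $\Delta^0_2$ set of nonzero LR degree has uncountably many LR predecessors (Barmpalias [1]). Since each LR degree is countable (see [2]), no $\Delta^0_2$ set has minimal LR degree.

To my knowledge, no nonzero LR degree was known to have only finitely many degrees below it. We prove the following.

**Theorem A.** *There are continuum many minimal LR degrees. One of them contains a $\Delta^0_3$ set.*

By the last result above, $\Delta^0_3$ cannot be improved to $\Delta^0_2$.

**Theorem B.** *Every finite distributive lattice is isomorphic to $\{\mathbf a:\mathbf a\le\mathbf b\}$ for some LR degree $\mathbf b$.*

**Corollary C.** *The first-order theory of the partial order of LR degrees is undecidable.*

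### The method

Part of our proof resembles the two-step argument with which Kjos-Hanssen, Nies and Stephan [10] characterized lowness for Schnorr randomness. They first turn an inclusion between randomness classes into a c.e. trace, that is, a sequence of short lists of candidate values. They then use a domination property to cut off the enumeration of the trace at a known stage.

We take two analogous steps in a density form, using $\Omega$ as a clock. If $B$ is low for $\Omega$ and $A\le_{LR}B$, then $B$ traces the initial segments of $A$ with lists of bounded average size. Moreover, almost all the correct entries arrive before the next bit of $\Omega$ settles. This lets us treat an LR reduction as a Turing functional that is correct with positive density.

We then handle all such functionals at once. Classical initial segment constructions, such as Lachlan's [11], search for splittings. We instead thin a tree repeatedly by derandomized sampling. In a sample, a value of a functional is either common, and so can be guessed without the sample point, or rare, and so identifies the sample point. Lemma 3.1 shows that the intermediate case is negligible.

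## 2. Cited results and a transfer principle

We use the following published results, relativized to an arbitrary oracle $Y$. Here $K$ denotes prefix-free complexity. Recall that $\Omega\equiv_T\emptyset'$.

**(F1)** $A\le_{LR}Y$ if and only if $K^Y\le K^A+O(1)$ [9].

**(F2)** If $K^Y(A{\restriction}n)\le K^Y(n)+O(1)$, then $A\oplus Y\le_{LR}Y$ [15] and $A\le_TY'$ (Chaitin; see [7]).

**(F3)** If $A\le_TY\oplus X$ and $X$ is $(A\oplus Y)$-random, then $A\oplus Y\le_{LR}Y$ [8].

**(F4)** If $Y$ is low for $\Omega$, then $Y'\equiv_TY\oplus\emptyset'$ [16].

**(F5)** Let $g:\mathbb N\to\mathbb N$ be computable, and suppose that $\sum_n2^{-g(n)}$ is finite and $Y$-random. If $K^Y(A{\restriction}n)\le g(n)+O(1)$, then $K^Y(A{\restriction}n)\le K^Y(n)+O(1)$ [6].

**(F6)** Let $(\alpha_s)$ and $(\beta_s)$ be nondecreasing $Y$-computable rational sequences with finite limits $\alpha$ and $\beta$, where $\beta$ is $Y$-random. Then $(\alpha-\alpha_s)/(\beta-\beta_s)$ has a finite limit. If the limit is positive, then $\alpha$ is $Y$-random [5, 13].

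**(F7)** If $A\not\le_TY$, then $\{X:A\le_TX\oplus Y\}$ has measure zero (de Leeuw, Moore, Shannon and Shapiro; Sacks; see [7]).

Fix a computable sequence $0=\Omega_0<\Omega_1<\cdots$ with limit $\Omega$ such that each $[\Omega_{s-1},\Omega_s)$ is a dyadic interval, that is, has the form $[a2^{-k},(a+1)2^{-k})$. Such a sequence is obtained by subdividing any increasing dyadic approximation. For $s\ge1$, put
$$\delta_s=\Omega_s-\Omega_{s-1}=2^{-g(s)}.$$
Since $\sum_s\delta_s=\Omega<1$, we have $K(n)\le g(n)+O(1)$. Thus (F1) gives
$$A\le_{LR}B\quad\Longrightarrow\quad K^B(A{\restriction}n)\le g(n)+O(1).\tag{1}$$

By definition, lowness for $\Omega$ is closed downward under $\le_{LR}$. The next proposition is a direct combination of the cited results.

**Proposition 2.1.** *Let $B$ be low for $\Omega$, and let $A,C\le_{LR}B$.*

*(a) $A\oplus B$ is low for $\Omega$, and $A\le_TB\oplus\emptyset'$.*

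*(b) $A\le_{LR}C$ if and only if $A\le_TC\oplus\emptyset'$.*

*Proof.* Part (a) follows from (1), (F5), (F2) and (F4).

The forward direction of (b) is (a) with $C$ in place of $B$. For the converse, two applications of (a) show that $A\oplus B\oplus C$ is low for $\Omega$. Hence $\Omega$ is $(A\oplus C)$-random. Since $A\le_TC\oplus\Omega$, (F3) gives $A\le_{LR}C$. ∎

## 3. Traces timed by $\Omega$

For $s\ge1$, the *level* $j(s)$ is defined by writing $\Omega_s$ as an odd multiple of $2^{-j(s)}$. There are fewer than $2^j$ stages of level $j$.

Write $\Omega=\sum_{i\ge1}\rho_i$, where $\rho_i=2^{-j_i}$ and $j_1<j_2<\cdots$. Every partial sum of this series is one of the $\Omega_s$. Otherwise it would lie in the interior of some $[\Omega_{s-1},\Omega_s)$, and this dyadic interval would then contain $\Omega$.

Define the *true stages* $0=t_0<t_1<\cdots$ and the *windows* $I_i$ by
$$\Omega_{t_i}=\rho_1+\dots+\rho_i,\qquad I_i=\{s:t_{i-1}<s\le t_i\}.$$
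They are computable from $\emptyset'$. We have
$$j(t_i)=j_i,\qquad j(s)>j_i\ \text{ whenever } s>t_{i-1}\text{ and }s\ne t_i,\tag{2}$$
and
$$\sum_{s\in I_i}\delta_s=\rho_i,\qquad \Omega-\Omega_{t_i}=\sum_{i'>i}\rho_{i'}<\rho_i.\tag{3}$$

Suppose that $Y$ is low for $\Omega$ and that $(a_s)$ is a summable $Y$-computable sequence of nonnegative rationals. By (F6), $\sum_{s>t}a_s=(\gamma+o(1))(\Omega-\Omega_t)$ for some $\gamma$. Subtracting the instances $t=t_{i-1}$ and $t=t_i$ and using (3), we see that
$$\rho_i^{-1}\sum_{s\in I_i}a_s\quad\text{converges to a finite limit.}\tag{4}$$

The *weight* of a set $S$ of positive integers is $\sum_{n\in S}\delta_n$. Put
$$D_i(S)=\rho_i^{-1}\sum_{n\in S\cap I_i}\delta_n.$$
The *density* of $S$ is $\lim_iD_i(S)$, if this limit exists. A set of density zero is *negligible*.

A *$Y$-array* is a $Y$-computable assignment of a finite list of *items* to each stage $s\ge1$. Each item has a nonnegative rational mass and a label $k\in\mathbb N$, and the total mass is required to be finite. For an array $a$ and a condition $\varphi$ on labels, let $a_i[\varphi]$ be $\rho_i^{-1}$ times the mass of the items at stages in $I_i$ whose labels satisfy $\varphi$.

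**Lemma 3.1.** *Let $Y$ be low for $\Omega$, and let $a$ be a $Y$-array. If $a_i[k<c]\to0$ for every constant $c$, then $a_i[k<j_i]\to0$.*

*Proof.* We first show that $b_i[k<j_i]$ converges for every $Y$-array $b$.

Move an item with stage $s$ and label $k$ to the first stage $s'\ge s$ with $j(s')\le k$, if there is one. The mass arriving at each stage forms a summable $Y$-computable sequence. By (2), an item in $I_i$ has a destination exactly when $k\ge j_i$, and the destination is then in $I_i$. So $b_i[k\ge j_i]$ converges by (4). So does $b_i[k\ge0]$, and the claim follows by subtraction.

Now suppose that $\gamma=\lim_ia_i[k<j_i]$ is positive. Fix a rational $\eta$ with $\gamma/2<\eta<\gamma$. Let $i_0=1$. Given $i_m$, put $k_m=j_{i_m}$, and let $i_{m+1}$ be the least $i>i_m$ such that
$$a_i[k_m\le k<j_i]>\eta.$$
The hypothesis of the lemma ensures that such an $i$ exists. Let
$$R=\bigcup_{m\text{ even}}[k_m,k_{m+1}).$$

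With oracle $Y$, we can decide whether $k\in R$ from the first $k$ bits of $\Omega$. These bits list all $j_i\le k$. We find the corresponding $t_i$ by searching the sequence $(\Omega_s)$. We then run the recursion above to find all $k_m\le k$.

Define a subarray $b$ of $a$ as follows. For an item with stage $s$ and label $k$, run this procedure on the first $k$ bits of the terminating expansion of $\Omega_s$, searching only through stage $s$. Keep the item if all searches succeed and the answer is "$k\in R$". Then $b$ is a $Y$-array.

If $s\in I_i$ and $k<j_i$, the bits used are those of $\Omega$, and the stages sought are at most $t_{i-1}$. The answer is therefore correct. Hence
$$b_i[k<j_i]=a_i[k<j_i\text{ and }k\in R].$$
At $i=i_{m+1}$, this exceeds $\eta$ when $m$ is even, and is at most $\gamma-\eta+o(1)$ when $m$ is odd. Since $\gamma-\eta<\eta$, this contradicts convergence. ∎

The next lemma plays the role that hyperimmune-freeness plays in [10].

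**Lemma 3.2.** *Let $Y$ be low for $\Omega$. Suppose that $Y$ enumerates a set $S$, with each $n\in S$ entering at a stage $q(n)\ge n$. Call $n\in S\cap I_i$ late if $q(n)>t_i$.*

*(a) The late elements form a negligible set.*

*(b) $S$ has a density.*

*(c) Let $h:S\to\{1,2,\dots\}$ be partial $Y$-computable. If $\{n\in S:h(n)\le c\}$ is negligible for every $c$, then*
$$D_i(\{n\in S:h(n)\le j_i\})\to0.$$

*Proof.* For each $n\in S$ with $q(n)>n$, place an item of mass $\delta_n$ at stage $q(n)$, with label $\min\{j(s):n\le s<q(n)\}$. For each $c$, only finitely many stages have level below $c$. Hence only finitely many items have label below $c$, and Lemma 3.1 applies.

If $n\le t_{i-1}$ and $q(n)\in I_i$, the label is at most $j_{i-1}<j_i$. Therefore
$$\sum\{\delta_n:n\in S,\ n\le t_{i-1},\ q(n)\in I_i\}=o(\rho_i).\tag{5}$$
Sum (5) over the windows after $I_i$. By (3), the late elements of $I_i$ have weight $o(\rho_i)$. This proves (a).

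By (a) and (5), the symmetric difference of $S\cap I_i$ and $\{n\in S:q(n)\in I_i\}$ has weight $o(\rho_i)$. We may therefore locate each $n$ at $q(n)$ when computing the limits in (b) and (c).

Part (b) now follows from (4), with $a_s=\sum_{q(n)=s}\delta_n$. Part (c) follows from Lemma 3.1, applied to the array that has, for each $n\in S$, an item of mass $\delta_n$ and label $h(n)-1$ at stage $q(n)$. ∎

**Lemma 3.3 (tracing).** *Let $B$ be low for $\Omega$, and let $A\le_{LR}B$. There is a Turing functional $\Phi$ such that $\{n:\Phi^B(n)=A{\restriction}n\}$ has positive density.*

*Proof.* By (1), there is a constant $c$ such that the uniformly $B$-c.e. sets
$$V_n=\{v\in\{0,1\}^n:K^B(v)\le g(n)+c\}$$
satisfy $A{\restriction}n\in V_n$. Kraft's inequality gives $\sum_n\delta_n|V_n|\le2^c$.

Enumerate elements into $V_n$ only at stages $s\ge n$, and give each element mass $\delta_n$. By (F6) and (3), the mass enumerated after stage $t_{i-1}$ is $O(\rho_i)$. Hence
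$$\sum_{n\in I_i}\delta_n|V_n|=O(\rho_i).$$
By Markov's inequality, there is an $m$ such that $D_i(\{n:|V_n|\le m\})\ge1/2$ for all $i$.

For $1\le k\le m$, let $S_k$ be the set of $n$ such that $A{\restriction}n$ is the $k$th string enumerated into $V_n$. This set is c.e. in $A\oplus B$, which is low for $\Omega$ by Proposition 2.1. So it has a density by Lemma 3.2.

One of these $m$ densities is positive. For that $k$, let $\Phi^B(n)$ be the $k$th string enumerated into $V_n$. ∎

**Lemma 3.4 (decoding).** *Let $Y\ge_T\emptyset'$. Let $G$ be a partial $Y$-computable function from positive integers to strings, with $Y$-computable domain, such that $|G(n)|\to\infty$ on its domain. If*
$$\liminf_iD_i(\{n:G(n)\prec X\})>0,$$
*then $X\le_TY$.*

*Proof.* For some rational $\eta>0$ and some $i_0$, the sequence $X$ belongs to the $\Pi^0_1(Y)$ class
$$\{X^*:\forall i\ge i_0\ \ D_i(\{n:G(n)\prec X^*\})\ge\eta\}.$$
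Given finitely many distinct members, for all large $n$ the string $G(n)$ is a prefix of at most one of them. So the class has at most $1/\eta$ members. Every member of a finite $\Pi^0_1(Y)$ class is $Y$-computable. ∎

## 4. The construction

Fix a nonempty finite poset $P$, and let $d=|P|$. For $p\in P$, define the down-sets
$${\downarrow}p=\{p':p'\le p\},\qquad J_p=\{p':p'\not\ge p\}.$$
Theorem A needs only $d=1$, where $J_p=\emptyset$.

We work in $\mathcal X=(2^\omega)^P$ with the uniform measure. For $z\in\mathcal X$, let $z_J$ be its restriction to $J\subseteq P$, and let $z{\restriction}m$ be the tuple of the length-$m$ prefixes of its coordinates. We identify tuples with their joins, and regard the empty tuple as computable.

Put
$$\ell_j=(16(d+1))^j,\qquad N_j=2^{\ell_j},\qquad\theta_j=N_j^{-(2d+1)}.$$
Then $N_j^{1/8}$ is an integer, and
$$\sum_j2^jN_j^{-1/8}<\infty,\qquad N_{j+1}^{-1/8}=\theta_j/N_j.\tag{6}$$

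Let $(\Phi_e)_{e\ge1}$ list the Turing functionals with oracles in $\mathcal X$ whose output on input $n$, if any, is a string of length $n$. We arrange that the stage-$q$ approximation $\Phi^X_{e,q}(n)$ depends only on $X{\restriction}q$ and is undefined for $q<n$. Put
$$E(e,n,v,q)=\{X:\Phi^X_{e,q}(n)=v\}.$$
For fixed $e$ and $n$, these clopen sets increase with $q$ and are disjoint for distinct $v$.

Let $w(X)$ be the halting probability of a universal prefix-free oracle machine with oracle $X$. It is $X$-random. Let $w_s(X)\in[0,1]$ be its usual nondecreasing approximation, depending only on $X{\restriction}s$.

### 4.1 Thinning by tables

We build uniformly computable injections $F_s:\mathcal X\to\mathcal X$, starting with the identity $F_0$. At stage $s\ge1$, write
$$j=j(s),\quad\ell=\ell_j,\quad N=N_j,\quad U=(\{0,1\}^\ell)^P,\quad L=\max\{s,\ell_{j(1)},\dots,\ell_{j(s-1)}\}.$$

A *table* $\tau$ has one entry $\tau_p(a)\in\{0,1\}^L$ for each $p\in P$ and each $a\in(\{0,1\}^\ell)^{{\downarrow}p}$. It determines a map $T:\mathcal X\to\mathcal X$ as follows. If $u=z{\restriction}\ell$ and $z_p=u_py_p$, then
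$$T(z)_p=u_p\,\tau_p(u_{{\downarrow}p})\,y_p.$$
We say that $u$ *uses* the entries $\tau_p(u_{{\downarrow}p})$, for $p\in P$. We will choose a table, call its map $T_s$, and set
$$F_s=F_{s-1}\circ T_s.$$

Two properties hold for any choice of tables.

First, for each down-set $J$, the maps $T_s$ and $F_s$ induce computable injections on $(2^\omega)^J$. We denote the induced maps by the same letters.

Second, $T_r(z){\restriction}m$ depends only on $z{\restriction}\max(m,\ell_{j(r)})$. Hence $F_{s-1}(z){\restriction}s$ depends only on $z{\restriction}L$. It follows that
$$X_s(u):=F_s(z){\restriction}s$$
depends only on $u=z{\restriction}\ell$.

For $x\in(2^\omega)^{J_p}$, let $\mu_s^{p,x}$ be the distribution of $F_s(x,y)$ when $y\in(2^\omega)^{P\setminus J_p}$ is uniform. For $u\in U$ and a set $E$ determined by the first $s$ bits of each coordinate, put
$$m_s^+(p,u;E)=\mu_s^{p,x}(E),\qquad m_s^-(p,u;E)=\mu_{s-1}^{p,T_s(x)}(E),$$
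where $x$ is any extension of $u_{J_p}$. By the second property, the choice of $x$ does not matter. These numbers are the probabilities of $E$ after and before thinning, with the $J_p$-part of the output held fixed.

### 4.2 The cost of a table

Fix a candidate table. For $p\in P$, $1\le e,n\le s$ and $u\in U$, define the *distortion*
$$\Delta_s(p,e,n,u)=\max_{|v|=n,\ q\le s}\bigl|m_s^+(p,u;E(e,n,v,q))-m_s^-(p,u;E(e,n,v,q))\bigr|.$$

Say that $u$ *claims* $v$ for $(p,e,n)$ at stage $s$ if, for some $q\le s$,
$$\Phi_{e,q}^{X_s(u)}(n)=v\qquad\text{and}\qquad m_s^-(p,u;E(e,n,v,q))\le\theta_j.$$
Define the *collision indicator* $\chi_s(p,e,n,u)$ to be $1$ if $\Phi_{e,s}^{X_s(u)}(n)$ converges to a value claimed by some $u'$ with $u'_{{\downarrow}p}\ne u_{{\downarrow}p}$. Otherwise let it be $0$.

Finally, put
$$\varepsilon_s=\Bigl|\int w_s\circ F_s-\int w_s\circ F_{s-1}\Bigr|$$
and
$$c_s(u)=N^{1/8}\Bigl(\varepsilon_s+\sum_{p\in P}\sum_{e,n=1}^s2^{-e}\delta_n\bigl(\Delta_s(p,e,n,u)+\chi_s(p,e,n,u)\bigr)\Bigr).$$
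All these quantities are rationals computable from the table.

**Lemma 4.1.** *If the entries of the table are chosen independently and uniformly, then $\mathbb E\,c_s(u)\le6dN^{-1/8}$ for each $u\in U$.*

*Proof.* For $z$ extending a given $u$, the tuple $T_s(z){\restriction}(\ell+L)$ is uniform among the extensions of $u$ of that length. The same holds for the coordinates outside $J_p$ after conditioning on the entries for coordinates in $J_p$. We estimate the three kinds of term separately.

*The term $\varepsilon_s$.* The integral $\int w_s\circ F_s$ is the average of $w_s(X_s(u'))$ over $u'\in U$. Its expectation is $\int w_s\circ F_{s-1}$. Two elements of $U$ that differ in every coordinate use disjoint entries, so their terms are independent. The remaining pairs form a fraction at most $d/N$ of all pairs. The variance is therefore at most $d/N$, and
$$\mathbb E\,\varepsilon_s\le(d/N)^{1/2}.$$

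*Distortion.* Fix $p,e,n$, and condition on all entries for coordinates in $J_p$. For each $u'$ agreeing with $u$ on $J_p$, record the pair $(v,q)$ consisting of the value and the exact convergence stage of $\Phi_{e,s}^{X_s(u')}(n)$. Record $\infty$ if it diverges. Order the possible records lexicographically, with $\infty$ last. Each $E(e,n,v,q)$ corresponds to an interval in this order.

Let $\widehat H(y)$ be the proportion of these $u'$ whose record is at most $y$, and let $H(y)=\mathbb E\widehat H(y)$. These are the distribution functions of the record under $m_s^+(p,u;\cdot)$ and $m_s^-(p,u;\cdot)$, respectively.

Two tuples with different $p$-coordinates use disjoint entries outside $J_p$, so their records are conditionally independent. Hence $\operatorname{Var}\widehat H(y)\le1/(4N)$. The same bound holds for the proportion $\widehat H(y^-)$ of records strictly below $y$.

Put $M=N^{1/4}$. For $1\le k\le M$, let $y_k$ be least with $H(y_k)\ge k/M$. By monotonicity, as in the usual proof of the Glivenko–Cantelli theorem,
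$$\max_y|\widehat H(y)-H(y)|\le\frac1M+\sum_{k=1}^M\Bigl(|\widehat H(y_k)-H(y_k)|+|\widehat H(y_k^-)-H(y_k^-)|\Bigr).$$
The right side has expectation at most $1/M+MN^{-1/2}=2N^{-1/4}$. An interval is a difference of two initial segments, so
$$\mathbb E\,\Delta_s(p,e,n,u)\le4N^{-1/4}.$$

*Collisions.* Fix $u'$ with $u'_{{\downarrow}p}\ne u_{{\downarrow}p}$. Condition on all entries except
$$\tau_{p'}(u'_{{\downarrow}p'}),\qquad p'\ge p.$$
The tuple $u$ uses none of these entries, because ${\downarrow}p\subseteq{\downarrow}p'$. Thus the conditioning fixes $X_s(u)$, and hence its output $v$, if there is one. It also fixes $m_s^-(p,u';\cdot)$.

Suppose that $v$ exists. Let $E$ be the largest of the nested sets $E(e,n,v,q)$, $0\le q\le s$, satisfying $m_s^-(p,u';E)\le\theta_j$. Then $u'$ claims $v$ exactly when the extensions of $X_s(u')$ lie in $E$.

The conditional distribution of $X_s(u')$ is the one defining $m_s^-(p,u';\cdot)$, with the free input coordinates required to extend those of $u'$. That requirement has probability at least $N^{-d}$. So $u'$ claims $v$ with probability at most $N^d\theta_j$. Summing over $u'$ gives
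$$\mathbb E\,\chi_s(p,e,n,u)\le N^{2d}\theta_j=1/N.$$

The lemma follows from the three estimates and $\sum_{e,n}2^{-e}\delta_n<1$. ∎

### 4.3 Choosing the tables

We use the method of conditional expectations. Define the accumulated cost by $C_0=0$ and
$$C_s(z)=C_{s-1}(T_s(z))+c_s(z{\restriction}\ell_{j(s)}).$$
By induction and the choice of $L$, the value $C_s(z)$ depends only on $z{\restriction}\ell_{j(s)}$.

**At stage $s$, choose the first table that minimizes $\int C_s$.** This is a finite computable search, and it completes the construction.

For a random table, $\mathbb E\int C_{s-1}\circ T_s=\int C_{s-1}$. By Lemma 4.1, the chosen table therefore satisfies
$$\int C_s\le\int C_{s-1}+6dN_{j(s)}^{-1/8}.$$
There are fewer than $2^j$ stages of level $j$, so (6) gives
$$\sup_s\int C_s<\infty.\tag{7}$$

### 4.4 The limit

By (2), each $T_s$ with $s>t_i$ preserves the first $\ell_{j_i}$ bits of every coordinate. Thus $F(z)=\lim_sF_s(z)$ exists, and
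$$F(z){\restriction}t_i=X_{t_i}(z{\restriction}\ell_{j_i}).\tag{8}$$
In particular, $F$ is computable from $\emptyset'$.

The ranges of the $F_s$ are closed and decreasing, so $F(z)$ belongs to all of them. Define
$$z^{(s)}=F_s^{-1}(F(z)),\qquad u^{(s)}=z^{(s)}{\restriction}\ell_{j(s)}.$$
By continuity of the inverse, $z^{(s)}=\lim_r(T_{s+1}\circ\dots\circ T_r)(z)$. Consequently,
$$z^{(s-1)}=T_s(z^{(s)}),\qquad u^{(t_i)}=z{\restriction}\ell_{j_i}.\tag{9}$$

A computable injection on Cantor space has a computable inverse on its range. Hence, for each down-set $J$, the oracle $F(z)_J$ computes $z^{(s)}_J$ uniformly in $s$. Together with (8) and (9), this gives
$$F(z)_J\oplus\emptyset'\equiv_Tz_J\oplus\emptyset'.\tag{10}$$

Define
$$\operatorname{cost}(z)=\sum_sc_s(u^{(s)}).$$
By (9), $C_{t_i}(z)$ is the partial sum of this series through stage $t_i$. Call $z$ *good* if $\operatorname{cost}(z)<\infty$ and $F(z)$ is low for $\Omega$.

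**Lemma 4.2.** *Almost every $z$ is good.*

*Proof.* By (7) and monotone convergence, the cost is finite almost everywhere. In particular, $\sum_s\varepsilon_s<\infty$.

Let $W_s=\int w_s\circ F_s$. This is a computable sequence of rationals in $[0,1]$, and $W_s-W_{s-1}\ge-\varepsilon_s$. Thus $\sum_s|W_s-W_{s-1}|<\infty$. By (F6),
$$\sum_{s>t}|W_s-W_{s-1}|=O(\Omega-\Omega_t).$$
By (8), $\int w_{t_i}\circ F=W_{t_i}$. Monotone convergence now gives
$$\int(w-w_{t_i})\circ F=O(\Omega-\Omega_{t_i}).$$

By Fatou's lemma, for almost every $z$ the oracle $B=F(z)$ satisfies
$$\liminf_i\frac{w(B)-w_{t_i}(B)}{\Omega-\Omega_{t_i}}<\infty.$$
Apply (F6) with oracle $B$, $\alpha=\Omega$ and $\beta=w(B)$. The limit in (F6) is positive, so $\Omega$ is $B$-random. ∎

## 5. The dichotomy

**Proposition 5.1.** *Let $z$ be good, let $B=F(z)$, and let $A\le_{LR}B$. For every $p\in P$,*
$$A\le_Tz_{J_p}\oplus\emptyset'\qquad\text{or}\qquad z_{{\downarrow}p}\le_TA\oplus\emptyset'.$$

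*Proof.* Put $J=J_p$, and assume that the first alternative fails. By (10),
$$A\not\le_TB_J\oplus\emptyset'.\tag{11}$$
The oracle $A\oplus B$ is low for $\Omega$ by Proposition 2.1. Every application of Lemma 3.2 below uses this oracle.

By Lemma 3.3, fix $e$ such that
$$S=\{n:\Phi_e^B(n)=A{\restriction}n\}$$
has positive density. Enumerate $n$ into $S$ at the convergence stage $q(n)$ of $\Phi_e^B(n)$.

Let $\mu_s=\mu_s^{p,x}$, where $x=z_J^{(s)}$. Its values on clopen sets are rationals uniformly computable from $B_J$. By (9), for sets $E$ determined by the first $s$ bits,
$$m_s^+(p,u^{(s)};E)=\mu_s(E),\qquad m_s^-(p,u^{(s)};E)=\mu_{s-1}(E).\tag{12}$$
We abbreviate $E(e,n,v,q)$, $\Delta_s(p,e,n,u^{(s)})$ and $\chi_s(p,e,n,u^{(s)})$ to $E(n,v,q)$, $\Delta_s(n)$ and $\chi_s(n)$. We ignore the finitely many windows $I_i$ with $t_{i-1}<e$.

**Step 1: distortion and collisions are negligible.** Since $z$ has finite cost,
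$$\kappa:=\sum_{s\ge e}N_{j(s)}^{1/8}\sum_{n\le s}\delta_n\bigl(\Delta_s(n)+\chi_s(n)\bigr)<\infty.$$
Call $n\in I_i$ *safe* if
$$\chi_{t_i}(n)=0\qquad\text{and}\qquad\sum_{n\le s<t_i}\Delta_s(n)\le\theta_{j_i}/2.$$
By (2), the stages in the last sum have level at least $j_i+1$. By Markov's inequality and (6), the unsafe elements of $I_i$ have weight at most
$$\kappa N_{j_i}^{-1/8}+\frac{2\kappa N_{j_i+1}^{-1/8}}{\theta_{j_i}}=\kappa N_{j_i}^{-1/8}+\frac{2\kappa}{N_{j_i}}=o(\rho_i).$$
So the unsafe numbers form a negligible set.

If $n\in I_i$ is safe and $n\le q\le t_i$, then telescoping (12) over $q\le s<t_i$ gives, for every $v$,
$$\bigl|\mu_{q-1}(E(n,v,q))-\mu_{t_i-1}(E(n,v,q))\bigr|\le\theta_{j_i}/2.\tag{13}$$

**Step 2: correct values are seldom common.** For $n\in S$, put
$$\pi(n)=\mu_{q(n)-1}\bigl(E(n,A{\restriction}n,q(n))\bigr).$$
This number is positive, because the clopen set contains $B$, and $B$ lies in the support of every $\mu_s$.

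We claim that $\{n\in S:\pi(n)>\theta\}$ is negligible for each rational $\theta>0$.

Using $B_J$, enumerate a trace $(Q_n)$ as follows. At stage $q\ge n$, put into $Q_n$, in lexicographic order, all new strings $v$ of length $n$ with
$$\mu_{q-1}(E(n,v,q))>\theta.$$
Suppose that $n\in I_i$ is safe and that $\theta_{j_i}\le\theta$. By (13), every $v$ enumerated by stage $t_i$ satisfies $\mu_{t_i-1}(E(n,v,t_i))>\theta/2$. These sets are disjoint. Hence at most $2/\theta$ strings enter $Q_n$ by stage $t_i$.

Let $R_k$ be the set of $n$ for which $A{\restriction}n$ is the $k$th string enumerated into $Q_n$. By Lemma 3.2(b), it has a density. Suppose that this density is positive. For $n\in I_i$, let $G(n)$ be the $k$th string enumerated into $Q_n$, provided that it appears by stage $t_i$. Both $G$ and its domain are computable from $B_J\oplus\emptyset'$. By Lemma 3.2(a), $G(n)=A{\restriction}n$ on a set of positive density. Lemma 3.4 then contradicts (11). So each $R_k$ is negligible.

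Every sufficiently large $n\in S$ with $\pi(n)>\theta$ is unsafe, is late, or belongs to some $R_k$ with $k\le2/\theta$. This proves the claim.

**Step 3: almost all correct values are claimed.** For $n\in S$, let $h(n)$ be the least $j\ge1$ such that $\pi(n)>\theta_j/2$. This function is partial computable in $A\oplus B$. By Step 2, $\{n\in S:h(n)\le c\}$ is negligible for each $c$. Lemma 3.2(c) therefore gives
$$D_i(\{n\in S:\pi(n)>\theta_{j_i}/2\})\to0.$$

Let $S^*$ consist of those $n\in S\cap I_i$, for any $i$, that are safe and satisfy
$$q(n)\le t_i,\qquad\pi(n)\le\theta_{j_i}/2.$$
We have removed only a negligible set from $S$, so $S^*$ has positive density.

Let $n\in S^*\cap I_i$, and put $u=z{\restriction}\ell_{j_i}=u^{(t_i)}$. By (8), $X_{t_i}(u)=B{\restriction}t_i$. By (13),
$$\mu_{t_i-1}\bigl(E(n,A{\restriction}n,q(n))\bigr)\le\theta_{j_i}.$$
Thus, by (12), $u$ claims $A{\restriction}n$ for $(p,e,n)$ at stage $t_i$. Since $\chi_{t_i}(n)=0$, every $u'$ that claims this value satisfies $u'_{{\downarrow}p}=u_{{\downarrow}p}$.

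**Step 4: decoding.** For $n\in I_i$, find the first $u'$ that claims $A{\restriction}n$ for $(p,e,n)$ at stage $t_i$, if there is one, and let $G^*(n)=u'_{{\downarrow}p}$. The search is finite. Both $G^*$ and its domain are computable from $A\oplus\emptyset'$, and the lengths of its values tend to infinity.

By Step 3, $G^*(n)\prec z_{{\downarrow}p}$ for all $n\in S^*$. Lemma 3.4 gives $z_{{\downarrow}p}\le_TA\oplus\emptyset'$. ∎

## 6. Proofs of the main results

### Proof of Theorem A

Let $P$ have one element. Take any good $z\not\le_T\emptyset'$, and let $B=F(z)$. By (10), $B\not\le_T\emptyset'$. Hence $B\not\le_{LR}\emptyset$ by Proposition 2.1(b).

Suppose that $A\le_{LR}B$. By Proposition 5.1 and (10), either $A\le_T\emptyset'$ or $B\le_TA\oplus\emptyset'$. By Proposition 2.1(b), either $A\le_{LR}\emptyset$ or $B\le_{LR}A$. So $B$ has minimal LR degree.

By Lemma 4.2, this applies to almost every $z$. For these $z$, the LR degree of $F(z)$ determines the Turing degree of $z\oplus\emptyset'$, by Proposition 2.1 and (10). We therefore obtain continuum many minimal LR degrees.

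Finally, let $(\mathcal U_k^X)$ be a universal oracle Martin-Löf test. The set of good points is the union, over $k$ and $m$, of the $\Pi^0_1(\emptyset')$ classes
$$\{z:\Omega\notin\mathcal U_k^{F(z)}\ \text{ and }\ \forall i\ C_{t_i}(z)\le m\}.$$
One of these classes has positive measure. Its intersection with a $\Pi^0_1(\emptyset')$ class of $\emptyset'$-random sequences of sufficiently large measure is nonempty. The leftmost member $z$ of the intersection is good, is computable from $\emptyset''$, and is not computable from $\emptyset'$. Then $F(z)$ is a $\Delta^0_3$ set of minimal LR degree. ∎

### Proof of Theorem B

For the one-element lattice, take $\mathbf b=\mathbf 0$. By Birkhoff's representation theorem, every other finite distributive lattice is isomorphic to the lattice of down-sets of a nonempty finite poset $P$. Perform the construction for this $P$.

Almost every $z$ has the following properties for all $J,J'\subseteq P$:

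1. If $z_J\le_Tz_{J'}\oplus\emptyset'$, then $J\subseteq J'$.
2. Every set computable from both $z_J\oplus\emptyset'$ and $z_{J'}\oplus\emptyset'$ is computable from $z_{J\cap J'}\oplus\emptyset'$.

Property 1 follows from Fubini's theorem, since an oracle computes only countably many sets. For property 2, fix $z_J$. There are only countably many sets computable from $z_J\oplus\emptyset'$ but not from $z_{J\cap J'}\oplus\emptyset'$. By (F7), for almost every $z_{J'\setminus J}$, none of them is computable from $z_{J'}\oplus\emptyset'$. Now apply Fubini's theorem again.

Choose a good $z$ with both properties, and let $B=F(z)$. By Proposition 2.1(b), (10) and property 1, for down-sets $J$ and $J'$ we have
$$B_J\le_{LR}B_{J'}\iff J\subseteq J'.$$
It remains to show that every $A\le_{LR}B$ is LR-equivalent to $B_J$ for some down-set $J$. Put
$$J=\{p:z_{{\downarrow}p}\le_TA\oplus\emptyset'\}.$$
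This is a down-set, and $z_J\le_TA\oplus\emptyset'$.

By Proposition 2.1(a) and (10), $A\le_Tz\oplus\emptyset'$. For each $p\notin J$, Proposition 5.1 gives $A\le_Tz_{J_p}\oplus\emptyset'$. Since
$$J=P\cap\bigcap_{p\notin J}J_p,$$
property 2 gives $A\le_Tz_J\oplus\emptyset'$. Hence $A\oplus\emptyset'\equiv_TB_J\oplus\emptyset'$. By Proposition 2.1(b), $A\equiv_{LR}B_J$. ∎

### Proof of Corollary C

The theory of finite distributive lattices, in the language of partial orders, is hereditarily undecidable: every subtheory of it is undecidable (see [14]).

Let $\mathcal T$ be the set of sentences true in every interval $[\mathbf 0,\mathbf b]$ of the LR degrees. By Theorem B, $\mathcal T$ is such a subtheory. Relativizing quantifiers to the elements below a universally quantified $\mathbf b$ reduces $\mathcal T$ computably to the theory of the LR degrees. That theory is therefore undecidable. ∎

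By (F1), all three results hold equally for the LK degrees.

## References

1. G. Barmpalias, Relative randomness and cardinality, *Notre Dame J. Form. Log.* 51 (2010).
2. G. Barmpalias, Algorithmic randomness and measures of complexity, *Bull. Symb. Log.* 19 (2013).
3. G. Barmpalias and A. E. M. Lewis, Chaitin's halting probability and the compression of strings using oracles, *Proc. R. Soc. A* 467 (2011).
4. G. Barmpalias, A. E. M. Lewis and K. M. Ng, The importance of $\Pi^0_1$ classes in effective randomness, *J. Symb. Log.* 75 (2010).
5. G. Barmpalias and A. Lewis-Pye, Differences of halting probabilities, *J. Comput. System Sci.* 89 (2017); arXiv:1604.00216.
6. L. Bienvenu, R. Downey, A. Nies and W. Merkle, Solovay functions and their applications in algorithmic randomness, *J. Comput. System Sci.* 81 (2015); arXiv:1603.08351.
7. R. Downey and D. Hirschfeldt, *Algorithmic Randomness and Complexity*, Springer, 2010.
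8. D. Hirschfeldt, A. Nies and F. Stephan, Using random sets as oracles, *J. Lond. Math. Soc.* 75 (2007).
9. B. Kjos-Hanssen, J. S. Miller and R. Solomon, Lowness notions, measure and domination, *J. Lond. Math. Soc.* 85 (2012).
10. B. Kjos-Hanssen, A. Nies and F. Stephan, Lowness for the class of Schnorr random reals, *SIAM J. Comput.* 35 (2006).
11. A. H. Lachlan, Distributive initial segments of the degrees of unsolvability, *Z. Math. Logik Grundlagen Math.* 14 (1968).
12. J. S. Miller, The $K$-degrees, low for $K$ degrees, and weakly low for $K$ sets, *Notre Dame J. Form. Log.* 50 (2009).
13. J. S. Miller, On work of Barmpalias and Lewis-Pye: a derivation on the d.c.e. reals, in *Computability and Complexity*, LNCS 10010, Springer, 2017.
14. A. Nies, Undecidable fragments of elementary theories, *Algebra Universalis* 35 (1996).
15. A. Nies, Lowness properties and randomness, *Adv. Math.* 197 (2005).
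16. A. Nies, F. Stephan and S. A. Terwijn, Randomness, relativization and Turing degrees, *J. Symb. Log.* 70 (2005).
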